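\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cech}{\check{\mathrm{C}}}
\newcommand{\kscat}{\mathscr{RE}}
\newcommand{\sVol}{\mathscr{V}\mathrm{ol}}
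\newcommand{\SmProj}{\mathscr{S}\mathrm{m}\mathscr{P}\mathrm{roj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{The categorical motivic volume via acyclic carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hotchkiss and Stapleton lifted the motivic volume to a functor, which sends a smooth, projective variety over the field of Puiseux series to the \v{C}ech complex of the strata of a semistable model.
We give a short proof of their theorem.
The chain maps and homotopies are supplied by the acyclic carrier theorem, all strata are smooth, and weak factorization is not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rationality and degeneration}
Fix an algebraically closed field $k$ of characteristic $0$, and put $\bar K = \bigcup_{d \geq 1} k(\!(t^{1/d})\!)$.
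One way to show that a smooth, projective variety $V$ over $\bar K$ is irrational is to study the special fiber $D_0 \cup \dots \cup D_n$ of a semistable model.
Nicaise and Shinder \cite{NS} proved that the sum
\begin{equation}
\label{eq:volume}
    \sum_{I \neq \varnothing} (-1)^{|I|-1} [D_I], \qquad D_I = \bigcap_{i \in I} D_i,
\end{equation}
taken in the free abelian group on stable birational types over $k$, depends only on the stable birational type of $V$.
This \emph{motivic volume} therefore obstructs stable rationality; see \cite{KT} for a birational counterpart.
To obstruct retract rationality, which is defined by the existence of certain maps, one wants an invariant that also acts on morphisms.

\subsection{The theorem of Hotchkiss and Stapleton}
For $L = k$ or $\bar K$, let $\SmProj_L$ be the category of smooth, projective varieties over $L$, and let $\kscat_L$ be its localization at the birational morphisms.
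By work of Kahn and Sujatha \cite{KS15}, projective bundles also become isomorphisms in $\kscat_L$, and the morphisms of $\kscat_L$ are the $\rR$-equivalence classes of rational maps.
Let $\bZ[\kscat_L]$ be the additive category freely generated by $\kscat_L$.
Its objects are formal finite direct sums of varieties, and its morphisms are matrices of $\bZ$-linear combinations of morphisms in $\kscat_L$.

A functor on $\SmProj_k$ is a \emph{stable birational invariant} if it factors through $\kscat_k$.
The following result replaces the sum \eqref{eq:volume} by a chain complex.

\begin{theorem}[{Hotchkiss--Stapleton \cite[Theorems 1.3 and 1.10]{HS}}]
\label{thm:main}
Let $\rF \colon \SmProj_k \to \cA$ be a stable birational invariant with values in an additive category.
There is an additive functor
\[
    \sVol_{\rF} \colon \bZ[\kscat_{\bar K}] \to K^b(\cA)
\]
such that, for every $V \in \SmProj_{\bar K}$, every $d > 0$, and every semistable model of $V$ over $k[\![t^{1/d}]\!]$ with special fiber $D_0 \cup \dots \cup D_n$, the complex $\sVol_{\rF}(V)$ is homotopy equivalent to the \v{C}ech complex
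\begin{equation}
\label{eq:cech}
    \cdots \longrightarrow \bigoplus_{i<j<l} \rF(D_i \cap D_j \cap D_l)
    \longrightarrow \bigoplus_{i<j} \rF(D_i \cap D_j)
    \longrightarrow \bigoplus_i \rF(D_i) \longrightarrow 0 .
\end{equation}
Here, $\rF$ of an intersection means the direct sum of its values on the connected components.
\end{theorem}

The tautological invariant $\SmProj_k \to \bZ[\kscat_k]$ gives the \emph{categorical motivic volume}
\[
    \sVol_{\re} \colon \bZ[\kscat_{\bar K}] \to K^b(\bZ[\kscat_k]).
\]
The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.

\subsection{A proof by acyclic carriers}
In \cite{HS}, the invariant $\rF$ is first extended to the singular strata of toroidal embeddings, and \eqref{eq:cech} is replaced by a larger, strictly functorial complex.
Explicit homotopies then compare the two complexes, and establish invariance under star subdivisions and under blowups.
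Finally, weak factorization is applied both to the models and to their generic fibers.

We work with \eqref{eq:cech} itself, on regular models only.
It is obtained from the integral chain complex of the dual complex by inserting the coefficients $\rF(D_I)$.
The same can be done to any integral chain map or homotopy which respects containments of strata, and the acyclic carrier theorem produces exactly such maps and homotopies.
This has two consequences.
\begin{enumerate}
    \item The complex \eqref{eq:cech} is functorial up to homotopy for all morphisms of models (Proposition~\ref{prop:functor}).
    \item A morphism induces a homotopy equivalence provided that each stratum maps stably birationally onto a smooth image, and that the strata meeting any given fiber form an acyclic complex (Proposition~\ref{prop:criterion}).
\end{enumerate}
We apply the second statement twice.
For a blowup, the complex attached to a fiber is a cone.
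For a ramified base change, it is a triangulated simplex.
The rest of the proof is a formal consequence of Hironaka's theorems and the existence of semistable models.

\subsection{Earlier work}
The reduction to blowups and base change follows the outline of \cite{NS} and \cite{HS}, although no result of either paper is used.
For constant $\rF$, the complex \eqref{eq:cech} computes the homology of the dual complex.
The homotopy invariance of dual complexes was proved by Stepanov \cite{Ste} with weak factorization, and by Thuillier \cite{Thu} with Berkovich spaces.

Another approach to complexes like \eqref{eq:cech} is by descent, as in \cite{GS} and \cite{GN}.
The closest recent work is that of Burke \cite{Bur}.
He considers functors which invert all rationally connected fibrations, and extends them to singular complex varieties by hyperresolutions.
Using weak factorization and the minimal model program, he shows that the extension takes the same value on a subvariety and on its preimage under a rationally connected fibration between varieties of klt type.
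We need only much simpler morphisms, and can do without an extension to singular varieties.

Our tools are classical.
Proposition~\ref{prop:criterion} is a variant with coefficients of Quillen's fiber lemma \cite{Qui}, whose proof by carriers goes back to Walker \cite{Wal}.
Resolving indeterminacy twice, as in \S\ref{sec:blowups}, is a standard way of using Hironaka's theorem; compare \cite[Proposition 10]{CTS}.
The triangulation in \S\ref{sec:base-change} is Freudenthal's \cite{Fre}, and its use for semistable models is well known; see \cite[Chapter III]{KKMS} and \cite[\S 1.2]{KaSa}.

\subsection{Organization of the paper}
Section~\ref{sec:models} introduces models and states the results that we quote.
Section~\ref{sec:carriers} contains the homological algebra.
Blowups are treated in \S\ref{sec:blowups}, and base change in \S\ref{sec:base-change}.
The proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:volume}.

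\subsection{Notation and conventions}
We put $R_d = k[\![t^{1/d}]\!]$, with fraction field $K_d \subset \bar K$.
Varieties are integral, and closed subsets carry the reduced structure.
A morphism of varieties is \emph{stably birational} if it is dominant and the extension of function fields is purely transcendental.
A cell complex is \emph{acyclic} if it is nonempty and its reduced integral homology vanishes.
We write $K^b(\cA)$ for the homotopy category of bounded chain complexes in $\cA$.

\section{Models and their strata}
\label{sec:models}

\subsection{Stable birational invariants}
From now on, $\rF$ is fixed as in Theorem~\ref{thm:main}.
In characteristic $0$, the categories of smooth projective and of smooth proper varieties have equivalent localizations at the birational morphisms, and stably birational morphisms are invertible in these localizations; see \cite[\S 8]{KS07} and \cite[Theorems 1 and 3]{KS15}.
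We may thus regard $\rF$ as a functor on smooth, proper $k$-varieties which inverts stably birational morphisms.
Nothing else about $\rF$ will be used.

\subsection{Models}

\begin{definition}
A \emph{model} over $R_d$ is a regular integral scheme $X$, proper and flat over $R_d$, whose generic fiber is geometrically connected and whose reduced special fiber $X_0$ is a simple normal crossings divisor.
It is \emph{semistable} if the scheme-theoretic special fiber is reduced.
A \emph{model of} $V \in \SmProj_{\bar K}$ is a model $X$ together with an isomorphism $X_{\bar K} \simeq V$.

If $X$ is a model over $R_d$ and $Y$ is a model over $R_{de}$, a \emph{morphism of models} $f \colon Y \to X$ is a morphism of $R_d$-schemes.
It is proper, and it induces a $k$-morphism $Y_0 \to X_0$ and a $\bar K$-morphism $f_{\bar K} \colon Y_{\bar K} \to X_{\bar K}$.
We say that $f$ \emph{extends} $f_{\bar K}$.
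Since $Y$ is integral and $X$ is separated, $f$ is determined by $f_{\bar K}$.
\end{definition}

An \emph{admissible blowup} of a model $X$ is the blowup along a connected, regular closed subscheme $Z \neq X$ which has normal crossings with $X_0$.
This means that at each point of $Z$ there is a regular system of parameters such that $Z$ is cut out by some of the parameters, and each component of $X_0$ through the point is cut out by one of them.
The result is again a model.
The center $Z$ is allowed to meet the generic fiber.

\begin{theorem}[Hironaka; Kempf--Knudsen--Mumford--Saint-Donat]
\label{thm:quoted}
\leavevmode
\begin{enumerate}
    \item \label{item:resolution}
    Let $X$ be an integral scheme, proper and flat over $R_d$, with smooth and geometrically connected generic fiber.
    There is a model $Y$ over $R_d$ and an $R_d$-morphism $Y \to X$ which is an isomorphism on generic fibers.
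    \item \label{item:principalization}
    If $\cI$ is a nonzero coherent ideal on a model $X$, there is a finite sequence of admissible blowups $X' \to X$ such that $\cI \cO_{X'}$ is invertible.
    \item \label{item:semistable}
    Every $V \in \SmProj_{\bar K}$ has a semistable model.
\end{enumerate}
\end{theorem}

The first two statements are given by Main Theorems I and II of \cite{Hir}, in the form of Chapter I, \S 3, which covers schemes of finite type over $R_d$.
The third is in \cite[Chapter IV, \S 3]{KKMS}.
We use the first two through the following lemma.

\begin{lemma}
\label{lem:extend}
\leavevmode
\begin{enumerate}
    \item \label{item:indeterminacy}
    Let $X \dra Y$ be a birational $R_d$-map between models over $R_d$.
    There is a finite sequence of admissible blowups $X' \to X$ such that $X' \dra Y$ is a morphism.
    \item \label{item:dominate}
    Let $\varphi_i \colon V \to V_i$ be finitely many morphisms in $\SmProj_{\bar K}$, and let $X_i$ be a model of $V_i$.
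    There is a model $Y$ of $V$ such that each $\varphi_i$ extends to a morphism $Y \to X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Chow's lemma, there is a birational morphism $Y' \to Y$ with $Y'$ closed in $\bP^m_{R_d}$.
Apply Theorem~\ref{thm:quoted}\eqref{item:principalization} to the base ideal of $X \dra \bP^m_{R_d}$.

(2) For $d$ sufficiently divisible, $V$ descends to a variety $V_d \subset \bP^m_{K_d}$, and each $\varphi_i$ descends to a morphism $V_d \to (X_i)_{K_d}$.
Apply Theorem~\ref{thm:quoted}\eqref{item:resolution} to the closure of $V_d$ in the product over $R_d$ of $\bP^m_{R_d}$ and the schemes $(X_i)_{R_d}$.
\end{proof}

\subsection{The dual complex}
For each model $X$, we number the components $D_0, \dots, D_n$ of $X_0$.
Morphisms are not required to respect the numbering.
A \emph{stratum} of $X$ is a connected component of $D_I$ for some $I \neq \varnothing$.
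It is a smooth, proper $k$-variety.

The \emph{dual complex} $\Delta(X)$ has one simplex of dimension $|I|-1$ for each component $S$ of $D_I$, and the faces of $S$ are the strata containing $S$.
Let $(\rC(X), \partial)$ be its integral chain complex, which has the strata as a basis.

For an irreducible closed subset $Z \subset X_0$, let $\Delta_Z(X) \subset \Delta(X)$ be the subcomplex of strata containing $Z$.
The set $I = \{i \mid Z \subset D_i\}$ is nonempty, and for each nonempty $J \subset I$ exactly one component of $D_J$ contains $Z$.
Hence \emph{$\Delta_Z(X)$ is a closed simplex}, and in particular it is acyclic.

\section{Chain maps from acyclic carriers}
\label{sec:carriers}

In this section, we make the \v{C}ech complex into a functor on models, and give a criterion for it to invert a morphism.

\subsection{Acyclic carriers}
Let $X$ and $Y$ be models.
An \emph{acyclic carrier} $\Phi$ assigns to each simplex $S$ of $\Delta(Y)$ an acyclic subcomplex $\Phi(S) \subset \Delta(X)$, in such a way that $\Phi(S') \subset \Phi(S)$ when $S'$ is a face of $S$.
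A homomorphism $c \colon \rC(Y) \to \rC(X)$ is \emph{carried} by $\Phi$ if each $c(S)$ is a chain in $\Phi(S)$.
A chain map is \emph{augmented} if it commutes with the augmentations $\rC_0 \to \bZ$.
We recall the acyclic carrier theorem \cite[\S 13]{Mun}, with its proof.

\begin{lemma}
\label{lem:carrier}
An acyclic carrier $\Phi$ carries an augmented chain map.
Any two augmented chain maps carried by $\Phi$ are joined by a homotopy carried by $\Phi$.
\end{lemma}

\begin{proof}
Work with the augmented complexes, and let $a = \id_{\bZ}$ in degree $-1$.
If $a$ has been defined below the degree of $S$, then $a(\partial S)$ is a cycle in $\Phi(S)$.
Let $a(S)$ be a chain in $\Phi(S)$ with this boundary.

Given two such maps $a$ and $a'$, let $h = 0$ in degree $-1$.
If $h$ has been defined below the degree of $S$, with $\partial h + h \partial = a - a'$, then $(a - a' - h\partial)(S)$ is a cycle in $\Phi(S)$.
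Let $h(S)$ be a chain in $\Phi(S)$ with this boundary.
\end{proof}

\subsection{Functoriality of the \v{C}ech complex}
Let $f \colon Y \to X$ be a morphism of models.
We say that a homomorphism $c \colon \rC(Y) \to \rC(X)$, with matrix $(c_{TS})$, \emph{lies over $f$} if $c_{TS} \neq 0$ only when $f(S) \subset T$.
Equivalently, $c$ is carried by the acyclic carrier
\[
    S \mapsto \Delta_{f(S)}(X).
\]
In this case, we define
\[
    \rF_f(c) \colon \bigoplus_{S \in \Delta(Y)} \rF(S) \to \bigoplus_{T \in \Delta(X)} \rF(T)
\]
to be the matrix with entries $c_{TS} \cdot \rF(f \colon S \to T)$, read as $0$ when $c_{TS} = 0$.
It is additive in $c$.
If $c'$ lies over a morphism $g \colon W \to Y$, then $cc'$ lies over $fg$, and since $\rF$ is a functor,
\begin{equation}
\label{eq:composition}
    \rF_{fg}(cc') = \rF_f(c) \circ \rF_g(c').
\end{equation}
The differential $\partial$ lies over the identity, and the \v{C}ech complex \eqref{eq:cech} is precisely
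\[
    \cech(X) = \Big( \bigoplus_{S \in \Delta(X)} \rF(S), \ \rF_{\id}(\partial) \Big).
\]

\begin{proposition}
\label{prop:functor}
There is a functor from models to $K^b(\cA)$ which sends $X$ to $\cech(X)$, and sends $f$ to the class $f_*$ of $\rF_f(a)$, where $a$ is any augmented chain map lying over $f$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:carrier}, $a$ exists, and any two choices are joined by a homotopy $h$ lying over $f$.
By \eqref{eq:composition}, $\rF_f(a)$ is a chain map, and $\rF_f(h)$ is a homotopy between the two resulting maps.
The identity of $\rC(X)$ lies over $\id_X$, and \eqref{eq:composition} gives $(fg)_* = f_* g_*$.
\end{proof}

\subsection{A criterion on fibers}
For a morphism of models $f \colon Y \to X$ and a closed point $x \in X_0$, let $\Delta_x(f) \subset \Delta(Y)$ be the subcomplex of strata which meet $f^{-1}(x)$.

\begin{proposition}[Fiber criterion]
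\label{prop:criterion}
Let $f \colon Y \to X$ be a morphism of models such that:
\begin{itemize}
    \item[(a)] for each stratum $S$ of $Y$, the variety $f(S)$ is smooth and $S \to f(S)$ is stably birational;
    \item[(b)] for each closed point $x \in X_0$, the complex $\Delta_x(f)$ is acyclic.
\end{itemize}
Then $f_* \colon \cech(Y) \to \cech(X)$ is an isomorphism in $K^b(\cA)$.
\end{proposition}

\begin{proof}
Put $\bar S = f(S)$ if $S$ is a stratum of $Y$, and $\bar S = S$ if $S$ is a stratum of $X$.
In both cases, $\bar S$ is a smooth closed subvariety of $X_0$.
For an irreducible closed subset $Z \subset X_0$, let $\Delta_Z(Y)$ be the subcomplex of strata $S$ of $Y$ with $Z \subset \bar S$.
As there are finitely many strata, it equals $\Delta_x(f)$ for a general closed point $x \in Z$.
It is therefore acyclic, by (b).

Let $W, W' \in \{X, Y\}$.
Call a homomorphism $c \colon \rC(W) \to \rC(W')$ \emph{increasing} if $c_{TS} \neq 0$ only when $\bar S \subset \bar T$.
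This says that $c$ is carried by the acyclic carrier $S \mapsto \Delta_{\bar S}(W')$.
Identities and differentials are increasing, as are composites of increasing maps.
Lemma~\ref{lem:carrier} thus provides increasing augmented chain maps
\[
    a \colon \rC(Y) \to \rC(X), \qquad b \colon \rC(X) \to \rC(Y),
\]
and increasing homotopies $ab \sim \id$ and $ba \sim \id$.
Note that $a$ lies over $f$.

To an increasing $c$, associate the matrix $\bar\rF(c)$ with entries $c_{TS} \cdot \rF(\bar S \hookrightarrow \bar T)$.
This operation preserves identities, sums and composites.
Hence $\bar\rF(a)$ is a homotopy equivalence
\[
    \bar\rC := \Big( \bigoplus_{S \in \Delta(Y)} \rF(\bar S), \ \bar\rF(\partial) \Big) \longrightarrow \cech(X).
\]
The maps $\rF(S) \to \rF(\bar S)$ form a chain map $\cech(Y) \to \bar\rC$, which is an isomorphism by (a).
Its composite with $\bar\rF(a)$ is $\rF_f(a)$, which represents $f_*$.
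\end{proof}

\section{Blowing up}
\label{sec:blowups}

This section compares models over a fixed base.

\begin{proposition}
\label{prop:birational}
If $f \colon Y \to X$ is a birational morphism of models over the same ring $R_d$, then $f_*$ is an isomorphism.
\end{proposition}

We do not assume that $f$ is an isomorphism on generic fibers.
We begin with a single blowup.

\begin{lemma}
\label{lem:blowup}
If $f \colon Y \to X$ is an admissible blowup, then $f_*$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $Z$ be the center, which we may assume to have codimension at least $2$, and let $E = \bP(\cN_{Z/X})$ be the exceptional divisor.
The components of $Y_0$ are the strict transforms $D'_i$ of the $D_i$, together with $E$ if $Z \subset X_0$.
By the normal crossings condition,
\begin{equation}
\label{eq:linear}
    D'_i \cap E =
    \begin{cases}
        \bP(\cN_{Z/D_i}) & \text{if } Z \subset D_i, \\
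        E|_{Z \cap D_i} & \text{otherwise.}
    \end{cases}
\end{equation}
Moreover, for each $I$ (including $I = \varnothing$, where $D_I = X$ and $D'_I = Y$), the scheme $Z \cap D_I$ is regular, and $D'_I \cap E$ is the projectivization of a subbundle of $\cN_{Z/X}|_{Z \cap D_I}$.
We check the two conditions of Proposition~\ref{prop:criterion}.

(a) A stratum not contained in $E$ maps birationally onto a stratum of $X$.
A stratum contained in $E$ is a connected component of some $D'_I \cap E$, so it is a projective bundle over a connected component of $Z \cap D_I$.
That component is regular and lies in $X_0$, so it is smooth over $k$.

(b) The fiber $f^{-1}(x)$ is a projective space, of dimension $0$ if $x \notin Z$.
By \eqref{eq:linear}, each component of $Y_0$ meets it in a linear subspace, possibly empty.
Nonempty intersections of linear subspaces are connected, so $\Delta_x(f)$ is the nerve of this family of subspaces.
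The fiber is irreducible and lies in $Y_0$, so some member of the family is the whole fiber.
The nerve is thus a cone, and hence acyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:birational}]
Lemma~\ref{lem:extend}\eqref{item:indeterminacy}, applied to $f^{-1}$, gives a birational morphism $g \colon X' \to Y$ such that $fg$ is a sequence of admissible blowups.
Applied to $g^{-1}$, it gives $g' \colon Y' \to X'$ such that $gg'$ is a sequence of admissible blowups.
By Lemma~\ref{lem:blowup}, both $f_* g_*$ and $g_* g'_*$ are isomorphisms.
So $g_*$ has a left inverse and a right inverse.
It is therefore an isomorphism, and then so is $f_*$.
\end{proof}

\section{Ramified base change}
\label{sec:base-change}

We next compare models over different bases.
This is the only step in which the special fiber has to be reduced.

\begin{proposition}
\label{prop:base-change}
Let $X$ be a semistable model over $R_d$, and let $e \geq 1$.
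There is a semistable model $X'$ over $R_{de}$ and a morphism $f \colon X' \to X$ such that both $f_{\bar K}$ and $f_*$ are isomorphisms.
\end{proposition}

\begin{proof}
Renaming the uniformizers, we write the two rings as $R = k[\![t]\!]$ and $R' = R[s]/(s^e - t)$.
Let $\cI_{ij}$ be the ideal on $X_{R'}$ of the pullback of $D_i + D_{i+1} + \dots + D_j$.
Let $X'$ be the normalized blowup of $X_{R'}$ along the product of the ideals
\begin{equation}
\label{eq:ideals}
    \cI_{ij} + (s^m), \qquad 0 \leq i \leq j \leq n, \quad 0 \leq m \leq e,
\end{equation}
and let $f \colon X' \to X$ be the projection.
The blowup does not change the generic fiber.
It remains to show that $X'$ is a semistable model and that $f$ satisfies the conditions of Proposition~\ref{prop:criterion}.
We do this near a closed point $x \in X_0$, using only the basic dictionary of toric geometry \cite[Chapter I]{KKMS}.

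\smallskip
\emph{A toric chart.}
Let $z_0, \dots, z_r$ be local equations for the components of $X_0$ through $x$, in increasing order.
Since $X$ is semistable, we may arrange that $z_0 \cdots z_r = t$.
The $z_i$ are part of a regular system of parameters, so on a neighborhood $U$ of $x$ they define a smooth morphism to $\Spec R[z_0, \dots, z_r]/(z_0 \cdots z_r - t)$.
As $k[t] \to R$ is a regular homomorphism, the morphism $z \colon U \to \bA^{r+1}_k$ is regular, i.e., flat with geometrically regular fibers.
Shrink $U$ so that every stratum meeting $U$ contains $x$.
We have
\[
    U_{R'} = U \times_{\bA^{r+1}} A, \qquad A = \Spec k[z_0, \dots, z_r, s]/(z_0 \cdots z_r - s^e).
\]
The hypersurface $A$ is regular in codimension $1$, hence normal.
It is the toric variety with cocharacter lattice $N = \{(w, \ell) \in \bZ^{r+1} \times \bZ \mid \sum w_i = e\ell\}$, where $w_i$ and $\ell$ are the pairings with $z_i$ and $s$, and with cone spanned by the simplex
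\[
    P = \{w \in \bR_{\geq 0}^{r+1} \mid w_0 + \dots + w_r = e\}
\]
placed at height $\ell = 1$.

Over $U$, the ideals \eqref{eq:ideals} are, up to repetitions and unit ideals, the pullbacks of the monomial ideals $(z_p z_{p+1} \cdots z_q, s^m)$ for $0 \leq p \leq q \leq r$ and $0 \leq m \leq e$.
Normalized blowups commute with regular base change.
Hence
\[
    f^{-1}(U) = U \times_{\bA^{r+1}} A',
\]
where $A' \to A$ is the toric modification obtained by cutting $P$ along all of the hyperplanes $w_p + \dots + w_q = m$.

\smallskip
\emph{The triangulation.}
The coordinates $u_q = w_0 + \dots + w_{q-1}$, for $1 \leq q \leq r$, identify the lattice points at height $1$ with $\bZ^r$, and identify $P$ with $\{0 \leq u_1 \leq \dots \leq u_r \leq e\}$.
We are cutting $P$ along the hyperplanes on which some $u_q$, or some difference $u_q - u_p$, is an integer.
The facets of $P$ lie in such hyperplanes.
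Those of the first kind divide $\bR^r$ into unit cubes, and those of the second kind divide each cube into integer translates of the simplices
\[
    \{0 \leq u_{\pi(1)} \leq \dots \leq u_{\pi(r)} \leq 1\},
\]
where $\pi$ runs over the permutations of $\{1, \dots, r\}$.
We obtain a triangulation $P'$ of $P$ by unimodular simplices.
Thus $A'$ is covered by affine spaces on which $s$ is the product of the coordinates.
Since $f^{-1}(U) \to A'$ is a regular morphism and $x$ was arbitrary, $X'$ is a semistable model.

\smallskip
\emph{The strata.}
The torus orbits $O_\tau$ in $\{s = 0\} \subset A'$ correspond to the simplices $\tau$ of $P'$.
The orbit $O_\tau$ maps onto the orbit $O_\sigma \subset A$, where $\sigma$ is the smallest face of $P$ containing $\tau$.
The cocharacter lattices of both orbits are quotients of $N$, so the map between them is a split surjection.
Hence $O_\tau \simeq O_\sigma \times \bG_m^c$ over $O_\sigma$, for some $c \geq 0$.

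The projection $A \to \bA^{r+1}$ identifies $\{s = 0\}$ with $\{z_0 \cdots z_r = 0\}$.
So it identifies $O_\sigma$ with the locus where a certain nonempty set of the $z_i$ vanish and the others do not.
By the choice of $U$, the preimage of this locus in $U$ is a dense open subset $T^\circ$ of a single stratum $T$ of $X$, and $x \in T$.
The preimage of $O_\tau$ in $f^{-1}(U)$ is then $T^\circ \times \bG_m^c$, which is irreducible.
Let $S_\tau$ be its closure in $X'$.
By flatness, $S_\tau \cap f^{-1}(U)$ is the preimage of the closure of $O_\tau$.
Therefore $\tau \mapsto S_\tau$ is a bijection, compatible with faces, from the simplices of $P'$ to the strata of $X'$ meeting $f^{-1}(U)$.

The stratum $S_\tau$ maps stably birationally onto the smooth variety $T$, which gives (a).
Since $x \in T$, every $S_\tau$ meets $f^{-1}(x)$.
Thus $\Delta_x(f) \simeq P'$ is a triangulated simplex, which gives (b).
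\end{proof}

\section{The categorical motivic volume}
\label{sec:volume}

\subsection{Comparing models}
The results of the last two sections combine as follows.

\begin{theorem}
\label{thm:invariance}
Let $f \colon Y \to X$ be a morphism of models.
If $X$ is semistable and $f_{\bar K}$ is birational, then $f_*$ is an isomorphism.
\end{theorem}

\begin{proof}
Say that $X$ is a model over $R_d$ and $Y$ is a model over $R_{de}$.
Let $g \colon X' \to X$ be given by Proposition~\ref{prop:base-change}.
Then $f$ induces a birational $R_{de}$-map $Y \dra X'$, and Lemma~\ref{lem:extend}\eqref{item:indeterminacy} yields a commutative square
\[
    \begin{tikzcd}
        Y' \ar[r, "q"] \ar[d, "p"'] & X' \ar[d, "g"] \\
        Y \ar[r, "f"] & X
    \end{tikzcd}
\]
in which $p$ and $q$ are birational morphisms of models over $R_{de}$.
The maps $p_*$ and $q_*$ are isomorphisms by Proposition~\ref{prop:birational}, and $g_*$ is an isomorphism by construction.
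Hence so is $f_*$.
\end{proof}

\subsection{Constructing the functor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $V \in \SmProj_{\bar K}$, choose a semistable model $X_V$ by Theorem~\ref{thm:quoted}\eqref{item:semistable}, and set
\[
    \sVol_{\rF}(V) = \cech(X_V).
\]
If $X$ is any semistable model of $V$, then Lemma~\ref{lem:extend}\eqref{item:dominate} gives morphisms of models $X_V \leftarrow Y \to X$ extending $\id_V$.
By Theorem~\ref{thm:invariance}, $\sVol_{\rF}(V)$ is homotopy equivalent to $\cech(X)$, as required.

Let $\varphi \colon V \to W$ be a morphism in $\SmProj_{\bar K}$.
By Lemma~\ref{lem:extend}\eqref{item:dominate}, there is a model $Y$ of $V$ with morphisms $p \colon Y \to X_V$ and $f \colon Y \to X_W$ extending $\id_V$ and $\varphi$.
By Theorem~\ref{thm:invariance}, we may set
\[
    \sVol_{\rF}(\varphi) = f_* \, p_*^{-1}.
\]
If $q \colon Y' \to Y$ is a morphism of models of $V$ extending $\id_V$, then $(fq)_* = f_* p_*^{-1} (pq)_*$, so $Y'$ and $Y$ give the same map.
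Any two choices of $Y$ are dominated by a third, again by Lemma~\ref{lem:extend}\eqref{item:dominate}, and extensions of morphisms are unique.
So $\sVol_{\rF}(\varphi)$ is well defined.
Taking $Y = X_V$ shows that identities are preserved.

Let $\psi \colon W \to W'$ be a second morphism.
Choose a model $Y'$ of $W$ with morphisms $p' \colon Y' \to X_W$ and $f' \colon Y' \to X_{W'}$ extending $\id_W$ and $\psi$.
Then choose a model $Y$ of $V$ with morphisms $p \colon Y \to X_V$ and $g \colon Y \to Y'$ extending $\id_V$ and $\varphi$.
We find
\[
    \sVol_{\rF}(\psi) \circ \sVol_{\rF}(\varphi)
    = f'_* \, (p'_*)^{-1} \, (p'g)_* \, p_*^{-1}
    = (f'g)_* \, p_*^{-1}
    = \sVol_{\rF}(\psi \varphi).
\]
Thus $\sVol_{\rF}$ is a functor $\SmProj_{\bar K} \to K^b(\cA)$.

If $\varphi$ is birational, then $f_*$ is an isomorphism by Theorem~\ref{thm:invariance}, and so is $\sVol_{\rF}(\varphi)$.
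The functor therefore factors through the localization $\kscat_{\bar K}$.
Since $K^b(\cA)$ is additive, it extends to an additive functor on $\bZ[\kscat_{\bar K}]$.
\end{proof}

\begin{remark}[Comparison with the original construction]
Let $f$ be a morphism of semistable models.
In \cite[\S 4]{HS}, $f$ acts on subdivision complexes, and the comparison maps given there transport this action to the \v{C}ech complexes.
The resulting map is $\rF_f(a)$, where $a$ is the same composite formed with constant coefficients $\bZ$.
As $a$ is an augmented chain map lying over $f$, this map represents $f_*$.
The two constructions therefore agree on morphisms as well as on objects.
\end{remark}

\end{document}
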